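\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\newcommand{\R}{\mathbb{R}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Lg}{\mathcal{L}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\pf}[1]{\medskip\noindent\emph{Proof of #1: }}
\newcommand{\fin}{\hfill$\square$\medskip}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{notn}[thm]{Notation}

\begin{document}
\title{The dimension of the interface between types\\ in a spatial continuum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a population subject to extinction-recolonisation events of all sizes, genetic types separate in space. Berestycki, Etheridge \& V\'eber~(2013) showed that the rescaled frequency of a type converges to the indicator function of a random subset of $\R^d$, and left the geometry of this set open, even for $d=1$. We show that the set can be taken to be open and that its boundary has Hausdorff and Minkowski dimension $d-\gamma$, where $\gamma$ solves an explicit equation. The result holds in every dimension and for every initial condition. The exponent depends both on the tail of the event radii and on the fraction of the population that an event replaces. We also show that a bounded region has only finitely many ancestors at any positive time in the past. The proofs rest on the system of dependent lineages introduced by Barton, Etheridge \& V\'eber~(2010).
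\end{abstract}

\section{Introduction}

In 1979, Arratia proved that coalescing Brownian motions issued from every point of the line are instantly reduced to a locally finite set. Read as a statement about ancestral lineages, this describes the large scale structure of a neutral population in a one-dimensional habitat. The line is cut into intervals, each occupied by a single type, and the interface between types is discrete. Evans~(1997) and Donnelly et al.~(2000) developed this picture into a theory of stepping stone models with a continuum of sites. In those models lineages move independently and must collide in order to coalesce. Brownian or isotropic stable lineages do not collide in two or more dimensions, and so no such pattern forms there.

Barton et al.~(2010) found a way around this obstruction. In their \emph{spatial $\Lambda$-Fleming-Viot process}, reproduction is attached to regions of space and not to individuals. A Poisson point process prescribes a collection of balls, and in each of them a fraction $u$ of the population is replaced by the offspring of one parent. Backwards in time, all the lineages affected by an event jump to the position of that parent. Lineages are no longer independent, but they can coalesce at a distance. They are also \emph{sampling consistent}: a subfamily evolves as if the other lineages were absent. Barton et al.\ used this structure to identify the genealogy of a finite sample from a large torus.

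Berestycki et al.~(2013) asked what spatial patterns the model produces. They took two types, initially separated by a hyperplane, and radii with a power law tail, so that a lineage rescales to a stable process of index $\alpha\in(1,2)$. They proved that in every dimension the rescaled frequency of a type converges to the indicator function of a random set. If $d=1$ and $u=1$, this set is a half-line. In the other cases their simulations show an intricate structure, and they point out that their methods give no detailed information about it, even on the line. Their theorem concerns Lebesgue almost every point. It does not say whether the set has any interior, or how large its boundary is.

Many other scaling limits of the model have since been found, for instance by Forien \& Penington~(2017), Chetwynd-Diggle \& Etheridge~(2018), Etheridge et al.~(2020) and Cox \& Perkins~(2020). They concern regimes in which $u$ tends to zero or one type is rare. As far as we know, the geometry of the random set has remained open. A comparable interface arises in the Poissonian colouring of Aldous~(2018). There Basdevant et al.~(2023) proved that the dimension lies strictly between $d-1$ and $d$, without identifying it.

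Our first aim is an analogue of Arratia's theorem in $\R^d$: a bounded region has finitely many ancestors. This is false when lineages jump at a finite rate (V\'eber \& Wakolbinger~2015). Results of this kind are known for independent stable processes on the line (Evans et al.~2013) and for a hierarchical model with regional events (Freeman~2015). Our second and main aim is to find the dimension of the interface. It is $d-\gamma$, where $\gamma$ is the exponent for which the $\gamma$-th power of the distance between two lineages is a local martingale. The dimension is strictly decreasing in $u$, although $u$ enters the motion of a single lineage only through a linear time change.

The regional mechanism of Barton et al.\ is used at three points. Because coalescence acts at a distance, crowded lineages merge quickly in any dimension. Because an event has only one parent, a large event exports only one lineage from a crowded region, however many it affects. For the same reason, an event that affects two distant pairs of lineages must carry a lineage far from its starting point. This last observation replaces independence in our second moment estimate.

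The remaining tools are borrowed from elsewhere. The exponent $\gamma$ is a Cram\'er root, as in the theory of self-similar Markov processes (Lamperti~1972, Rivero~2005). Pigeonhole arguments for coalescing systems appear in Arratia~(1979) and Evans et al.~(2013). Controlling ancestors over dyadic time intervals is a standard route to compact support (Dawson et al.~1989, Liu \& Zhou~2012). Our lower bound is a second moment argument restricted to points that behave well at every scale, in the spirit of Dembo et al.~(2001).

Section~\ref{model} defines the model and Section~\ref{results} states the results. Section~\ref{pairs} contains estimates for pairs of lineages. Theorems~\ref{ancestors} and~\ref{dimension} are proved in Sections~\ref{proof ancestors} and~\ref{proof dimension}. The construction of the lineages and the calculations concerning $\gamma$ are in Appendix~\ref{appendix}.

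\section{The model}\label{model}

Fix $d\geq1$, $\alpha\in(1,2)$ and $u\in(0,1]$, and put
$$
\mu(dr)=r^{-d-1-\alpha}\,dr,\qquad r>0.
$$
We write $B(x,r)$ for the closed ball, $V_r$ for its volume and $V_r(x_1,\ldots,x_k)$ for the volume of $\bigcap_iB(x_i,r)$. The letters $c$ and $C$ denote positive constants which may change from line to line. They depend only on $d$, $\alpha$, $u$ and any auxiliary exponents that have been fixed.

Events $(t,z,r)$ fall at rate $dt\otimes dz\otimes\mu(dr)$, and each has a parental location $y$, uniformly distributed in $B(z,r)$. Informally, the frequency $w$ of type~1 evolves as follows. At an event, a type $\kappa\in\{0,1\}$ is drawn with mean $w(y)$, and $w$ is replaced by $(1-u)w+u\kappa$ throughout $B(z,r)$. Since small events accumulate, the process is defined through its ancestral lineages.

\begin{defn}[Lineages]\label{def lineages}
Start lineages $\xi^1,\ldots,\xi^n$ from distinct points of $\R^d$. At an event, each of the distinct lineages in $B(z,r)$ is \emph{affected} with probability $u$, independently of the others. The affected lineages jump to $y$ and form a single lineage from then on. We write $\A_t=\{\xi^1_t,\ldots,\xi^n_t\}$ for the set of positions at time $t$.
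\end{defn}

A given lineage is affected by events with radius in $dr$ at rate
\begin{equation}\label{rate}
uV_1r^{-1-\alpha}\,dr,
\end{equation}
and it then jumps by at most $2r$. It follows an isotropic $\alpha$-stable process, whose generator we denote by $\Lg$. Two lineages at separation $x$ coalesce at rate
\begin{equation}\label{coal rate}
u^2\int_0^\infty V_r(0,x)\,\mu(dr)=c\,|x|^{-\alpha}.
\end{equation}

To make Definition~\ref{def lineages} precise, let $\xi^{(\delta)}$ be the symmetric L\'evy process made of the jumps of one lineage due to events of radius less than $\delta$. In the \emph{$\delta$-system}, events of radius at least $\delta$ act as in the definition. They affect the lineages at a bounded rate, and between them distinct lineages follow independent copies of $\xi^{(\delta)}$. Every jump is marked with the radius of the event that caused it. The $\delta$-system has the required rates as long as distinct lineages are more than $2\delta$ apart.

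\begin{lemma}\label{construction}
$(a)$ As $\delta\to0$, the law of the $\delta$-system converges in total variation. The limit agrees with the $\delta$-system until two distinct lineages first come within distance $2\delta$. Almost surely, the distance between two lineages is bounded away from $0$ and $\infty$ until they coalesce.

\noindent $(b)$ The law on $[0,t]$ of two lineages started at distance $R$ is within $CtR^{-\alpha}$, in total variation, of that of two independent lineages.
\end{lemma}

The proof is in Appendix~\ref{appendix}. The limit is a strong Markov process. It is invariant under isometries and under the scaling $(x,t)\mapsto(\ell x,\ell^\alpha t)$. It is sampling consistent: every subfamily is a copy of the system, in the filtration of the whole family. In particular, we may start countably many lineages. By localisation, It\^o's formula applies to functions that are smooth away from the diagonals.

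Let $\Xi$ be the space of measurable functions $w:\R^d\to[0,1]$, modulo null sets, with the weak* topology. Given $w\in\Xi$ and $t>0$, run lineages from points $x_1,x_2,\ldots$ for time $t$. Give the distinct ancestors independent types, an ancestor at $y$ being of type~1 with probability $w(y)$. Let $\kappa(x_i)$ be the type of the ancestor of $x_i$.

\begin{defn}[Stable spatial $\Lambda$-Fleming-Viot process]
This is the $\Xi$-valued Markov process $(w_t)_{t\geq0}$ such that, for all $n$ and $f\in L^1((\R^d)^n)$,
\begin{equation}\label{duality}
\E_w\bigg[\int f(\mathbf{x})\prod_{i=1}^nw_t(x_i)\,d\mathbf{x}\bigg]
=\int f(\mathbf{x})\,\prob\big[\kappa(x_1)=\cdots=\kappa(x_n)=1\big]\,d\mathbf{x}.
\end{equation}
\end{defn}

The process is obtained from the lineages by the method of Evans~(1997), as in Section~4 of Barton et al.~(2010). It is the limit identified by Berestycki et al.~(2013). They keep only the events with $r\geq1$, start from the indicator function of a half-space, and prove convergence of finite-dimensional distributions when time is rescaled by $n$ and space by $n^{1/\alpha}$.

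We shall use only the Markov property and~(\ref{duality}). By inclusion-exclusion, (\ref{duality}) has the following consequence, which we call the \emph{sampling identity}. Let $(x_i)$ be a countable family of random points, independent of everything else, such that every finite subfamily has a joint density. Then $(x_i,\kappa(x_i))_i$ has the same law as $(x_i,\kappa_i)_i$, where, given $w_t$ and the points, the $\kappa_i$ are independent Bernoulli variables with means $w_t(x_i)$.

\begin{notn}
For $k\in\{0,1\}$, let $O^k_t$ be the largest open set on which $w_t=k$ almost everywhere. The \emph{interface} is the closed set
$$
I_t=\R^d\setminus(O_t^0\cup O_t^1)=\mathrm{supp}(w_t\,dx)\cap\mathrm{supp}\big((1-w_t)\,dx\big).
$$
\end{notn}

Knowing that $w_t$ is an indicator function does not exclude $I_t=\R^d$. On the other hand, suppose that $I_t$ is Lebesgue null. Then $w_t=\mathbf{1}_{O^1_t}$ almost everywhere, and every neighbourhood of a point of $I_t$ meets both open sets. Hence $I_t=\partial O_t^0=\partial O_t^1$.

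\section{The geometry of the random set}\label{results}

We begin with the exponent. Let $e$ be a unit vector, and put
$$
j_2(y)=\int_0^\infty\frac{V_r(e,y)}{V_r}\,\mu(dr),\qquad
j_3(y)=\int_0^\infty\frac{V_r(0,e,y)}{V_r}\,\mu(dr).
$$
If two lineages sit at $e$ and $0$, the first jumps alone to $dy$ at rate $(uj_2-u^2j_3)(y)\,dy$. The reflection $y\mapsto e-y$ exchanges the two lineages. Their difference therefore jumps from $e$ to $dy$ at rate
$$
J(dy)=2\big(uj_2(y)-u^2j_3(y)\big)\,dy+u^2\Big(\int_0^\infty V_r(0,e)\,\mu(dr)\Big)\delta_0(dy).
$$
For $\beta\in[0,\alpha)$, with the convention $0^0=0$, define
\begin{equation}\label{Psi}
\Psi(\beta)=\int_{\R^d}\big(|y|^\beta-1-\beta\,e\cdot(y-e)\big)\,J(dy).
\end{equation}
The integral converges because the density of $J$ is at most $C|y-e|^{-d-\alpha}$. The jumps of each lineage are symmetric, so the linear term integrates to zero over the events of radius greater than any given $\delta$. By scaling, the generator of the difference thus maps $|x|^\beta$ to $\Psi(\beta)|x|^{\beta-\alpha}$ for $x\neq0$.

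\begin{propn}\label{exponent}
The function $\Psi$ has a unique zero $\gamma=\gamma(d,\alpha,u)$ in $(0,\alpha)$. We have $\gamma\leq1$, with equality if and only if $d=u=1$. Moreover, $\gamma$ is strictly increasing in $u$ and tends to $\max(\alpha-d,0)$ as $u\to0$.
\end{propn}

Let us explain informally why $\gamma$ should govern the interface. The lineages issued from a ball of radius $\e$ should be reduced to a bounded number by time $\e^\alpha$. The ball can contain both types at time $1$ only if two of these lineages then avoid coalescence. To do so they must separate to a distance of order one, and optional stopping suggests that this has probability of order $\e^\gamma$. We therefore expect about $\e^{\gamma-d}$ such balls per unit volume. Our first result justifies the first step.

\begin{thm}\label{ancestors}
For every $\beta\in[0,\alpha)$ there is $C<\infty$ such that, for every finite set $\A_0\subset B(0,1)$,
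$$
\E\bigg[\sum_{x\in\A_1}(1+|x|)^\beta\bigg]\leq C.
$$
\end{thm}

By monotone convergence and scaling, any countable sample from a bounded set has almost surely finitely many ancestors at each positive time. We can now state our main result.

\begin{thm}\label{dimension}
Let $w_0\in\Xi$ and $t>0$.

\noindent $(a)$ The probability that $I_t$ meets a given open ball of radius $\e$ is at most $C\e^\gamma t^{-\gamma/\alpha}$. Almost surely, $w_t$ is the indicator function of the open set $O^1_t$, whose boundary is $I_t$.

\noindent $(b)$ Almost surely, for every bounded open set $U$ that meets $I_t$, the Hausdorff and Minkowski dimensions of $I_t\cap U$ are both equal to $d-\gamma$.

\noindent $(c)$ If $w_0$ is the indicator function of a half-space, then almost surely $I_t\neq\emptyset$, and so $\dim_HI_t=d-\gamma$. If in addition $d=1$ and $u<1$, then $I_t$ is almost surely a Cantor set.
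\end{thm}

Thus the dimension lies strictly between $d-1$ and $d$, except when $d=u=1$. As $u\to0$ it tends to $d$ if $d\geq2$, and to $2-\alpha$ if $d=1$. The theorem concerns a fixed time, and we make no claim about exceptional times.

\begin{remark}\label{explicit}
On the line the equation for $\gamma$ has a closed form. With $\mathrm{B}(a,b)=\Gamma(a)\Gamma(b)/\Gamma(a+b)$, it reads
$$
u=\frac{\mathrm{B}(1+\gamma,\alpha-\gamma)+\mathrm{B}(1+\gamma,-\alpha)+\mathrm{B}(\alpha-\gamma,-\alpha)}
{\mathrm{B}(1+\gamma,\alpha-\gamma)+\frac1{1+\gamma}+\frac1{\alpha-\gamma}-\frac12-\frac1\alpha}.
$$
For example, when $\alpha=3/2$ the interface has dimension $1/4$ at $u\approx0.534$.
\end{remark}

\section{Some estimates for pairs of lineages}\label{pairs}

In this section $\xi^1$ and $\xi^2$ start from $x_1$ and $x_2$. We put $D_t=|\xi^1_t-\xi^2_t|$ and $\e=D_0>0$. Since $\Psi(\gamma)=0$, the process $D^\gamma$ is a purely discontinuous local martingale. It is non-negative, hence a supermartingale, and so
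\begin{equation}\label{maximal}
\prob\Big[\sup_{t\geq0}D_t\geq\ell\Big]\leq(\e/\ell)^\gamma,\qquad\ell>0.
\end{equation}

\begin{lemma}\label{occupation}
Fix $q>0$. For all $a>0$ and $t>0$,
\begin{align}
\E\bigg[\int_0^\infty D_s^{\gamma-\alpha+q}\,\ind{0<D_s\leq a}\,ds\bigg]&\leq C\e^\gamma a^q,\label{green}\\
\prob[D_t>0]&\leq C\e^\gamma t^{-\gamma/\alpha}.\label{survival}
\end{align}
\end{lemma}

\pf{Lemma \ref{occupation}}
The pair coalesces at most once, so the time integral of its coalescence rate has mean at most one. By~(\ref{coal rate}), the mean time spent by $D$ in $(0,\ell]$ is therefore at most $C\ell^\alpha$, from any starting point. Apply this at the first time that $D$ exceeds $\ell/2$, and use~(\ref{maximal}). The mean time spent in $(\ell/2,\ell]$ is then at most $C\e^\gamma\ell^{\alpha-\gamma}$. Summing over $\ell=2^{-k}a$, $k\geq0$, gives~(\ref{green}).

If $D_t>0$, then either $D$ has exceeded $a=t^{1/\alpha}$, or it has spent a time $t$ in $(0,a]$. Hence (\ref{survival}) follows from (\ref{maximal}), Markov's inequality and (\ref{green}) with $q=\alpha-\gamma$.
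\fin

Next we show that a surviving pair typically separates before it has travelled far or waited long. For $\rho\geq2\e$ and $0<a\leq\rho$, let
$$
\sigma=\inf\{t:D_t\geq a\},\qquad
\tau=\inf\Big\{t:\max_{i=1,2}|\xi^i_t-x_1|\geq\rho\Big\},\qquad
\zeta=\sigma\wedge\tau\wedge\rho^\alpha,
$$
and define the event
$$
G(a,\rho)=\{\sigma\leq\rho^\alpha,\ \sigma<\tau\}.
$$
It is determined at time $\zeta$. From now on, $b=(\alpha-\gamma)/2\in(0,1)$.

\begin{lemma}\label{good}
If $2\e\leq\rho\leq1/2$ and $0<a\leq\rho$, then
\begin{align}
\prob\big[D_1>0;\ G(a,\rho)^c\big]&\leq C\e^\gamma(a/\rho)^b,\label{bad}\\
\prob\big[G(a,\rho)\big]&\geq(2\rho)^{-\gamma}\e^\gamma\big(1-C(a/\rho)^b\big).\label{good lower}
\end{align}
\end{lemma}

\pf{Lemma \ref{good}}
We first show that
\begin{equation}\label{weight}
\E\big[D_\zeta^\gamma;\ G(a,\rho)^c\big]\leq C\e^\gamma(a/\rho)^b.
\end{equation}
On $G(a,\rho)^c$, either $\zeta=\rho^\alpha<\sigma$ or $\zeta=\tau$. By the supermartingale property, $s\mapsto\E[D_s^\gamma;\sigma>s]$ is non-increasing. Its integral is at most $C\e^\gamma a^\alpha$, by (\ref{green}) with $q=\alpha$. The first case therefore contributes at most $C\e^\gamma(a/\rho)^\alpha$.

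For the second case, fix a smooth $\psi_0:\R^d\to[0,1]$ with $\psi_0(y)=0$ for $|y|\leq1/2$ and $\psi_0(y)=1$ for $|y|\geq1$. Put $\psi(y)=\psi_0((y-x_1)/\rho)$. The drift of $D^\gamma\psi(\xi^i)$ is the sum of $D^\gamma\Lg\psi(\xi^i)$ and the integral of $\Delta(D^\gamma)\,\Delta\psi(\xi^i)$ against the jump rates. We have $|\Lg\psi|\leq C\rho^{-\alpha}$. An event of radius $r$ changes $D$ by at most $2r$. Since $\gamma\leq1$, it produces jumps satisfying
$$
|\Delta(D^\gamma)|\leq\min\big(2rD^{\gamma-1},(2r)^\gamma\big),\qquad
|\Delta\psi(\xi^i)|\leq C\min(r/\rho,1)\leq C(r/\rho)^b.
$$
By~(\ref{rate}), when $0<D\leq\rho$ the drift is at most
$$
CD^\gamma\rho^{-\alpha}+\frac{CD^{\gamma-1}}{\rho}\int_0^Dr^{1-\alpha}\,dr+\frac{C}{\rho^b}\int_D^\infty r^{\gamma+b-1-\alpha}\,dr
\leq C\rho^{-b}D^{\gamma-\alpha+b}.
$$
The initial value of $D^\gamma\psi(\xi^i)$ is zero. Localisation, Fatou's lemma and (\ref{green}) with $q=b$ give $\E[D_\zeta^\gamma\psi(\xi^i_\zeta)]\leq C\e^\gamma(a/\rho)^b$. On $\{\zeta=\tau\}$ we have $\psi(\xi^1_\zeta)+\psi(\xi^2_\zeta)\geq1$. This proves~(\ref{weight}).

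Since $\zeta\leq1/2$, inequality (\ref{bad}) follows from (\ref{weight}), (\ref{survival}) and the strong Markov property at $\zeta$.

Finally, the local martingale $D^\gamma_{t\wedge\zeta}$ is dominated by the integrable variable $a^\gamma+D_\zeta^\gamma$. Hence $\E[D_\zeta^\gamma]=\e^\gamma$. On $G(a,\rho)$ we have $D_\zeta\leq2\rho$, and so (\ref{weight}) implies~(\ref{good lower}).
\fin

Now add a second pair, started from $x_1'$ and $x_2'$, and mark the corresponding objects with a prime. The two pairs are dependent, and one large event may separate both at once. The events $G$ and $G'$ exclude this possibility.

\begin{lemma}\label{two pairs}
Suppose that $2\max(\e,\e')\leq\rho\leq1/2$, $0<a\leq\rho$ and $|x_1-x_1'|\geq3\rho$. Then
$$
\prob\big[D_1>0,\ D'_1>0;\ G(a,\rho)\cap G'(a,\rho)\big]\leq C(\e\e')^\gamma\rho^\gamma a^{-2\gamma}.
$$
\end{lemma}

\pf{Lemma \ref{two pairs}}
Let $\chi$ be the first time $t\leq\zeta\wedge\zeta'$ at which one event affects a lineage from each pair, with $\chi=\infty$ if there is no such time. Before $\zeta\wedge\zeta'$ the pairs are at least $\rho$ apart, so this event must have radius at least $\rho/2$. By~(\ref{rate}), $\chi$ has intensity at most $C_1\rho^{-\alpha}$ for some constant $C_1$.

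At time $\chi$ a lineage from each pair jumps to the same parental location. This location is at distance more than $\rho$ from $x_1$ or from $x_1'$, and so $\tau\leq\sigma$ or $\tau'\leq\sigma'$. Consequently $\chi=\infty$ on $G\cap G'$.

By sampling consistency, $N_t=D_{t\wedge\zeta}^\gamma$ and $N'_t=(D'_{t\wedge\zeta'})^\gamma$ are martingales in the filtration of the four lineages. They are purely discontinuous and have no common jump before $\chi$. Put $P_t=N_tN'_t\ind{t<\chi}$. Integration by parts gives
$$
P_t=P_0+\int_0^{t\wedge\chi}\big(N_{s-}\,dN'_s+N'_{s-}\,dN_s\big)
+\big(\Delta N_\chi\Delta N'_\chi-N_\chi N'_\chi\big)\ind{\chi\leq t}.
$$
As $N$ and $N'$ are non-negative, the last bracket is at most $N_{\chi-}N'_{\chi-}=P_{\chi-}$. Hence $\exp(-C_1\rho^{-\alpha}t)P_t$ is a non-negative local supermartingale. On $G\cap G'$ we have $P_{\rho^\alpha}\geq a^{2\gamma}$, so that
$$
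\prob[G\cap G']\leq e^{C_1}(\e\e')^\gamma a^{-2\gamma}.
$$

The event $G\cap G'$ is determined at time $\zeta\vee\zeta'\leq1/2$. On this event, the pair that was stopped last has separation at most $2\rho$ at that time. By~(\ref{survival}), its conditional probability of not having coalesced by time $1$ is at most $C\rho^\gamma$.
\fin

\section{Proof of Theorem \ref{ancestors}}\label{proof ancestors}

We first count the ancestors in a fixed ball, and then those that escape from it.

\begin{propn}\label{density}
For every finite set $\A_0\subset\R^d$ and $t\in(0,1]$, we have $\E\,|\A_t\cap B(0,3)|\leq Ct^{-d/\alpha}$.
\end{propn}

\pf{Proposition \ref{density}}
Let $\phi(x)=(1+|x|^2)^{-(d+\alpha)/2}$. Then $\Lg\phi\leq C\phi$. Indeed, jumps of size at most one contribute at most $C\phi$ by symmetry and Taylor's formula, and larger jumps contribute at most $C\phi*\phi\leq C\phi$.

Put $Z_t=\sum_{x\in\A_t}\phi(x)$, and let $\bar\phi(z,r)$ be the average of $\phi$ over $B(z,r)$. If this ball contains $k$ lineages, an event in it changes $Z$ on average by
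$$
\big(1-(1-u)^k\big)\bar\phi-u\sum_{x\in\A\cap B(z,r)}\phi(x)
=u\sum_{x\in\A\cap B(z,r)}\big(\bar\phi-\phi(x)\big)-g(k)\,\bar\phi,
$$
where $g(k)=uk-1+(1-u)^k$. The drift of $Z$ is therefore
\begin{equation}\label{drift}
\sum_{x\in\A}\Lg\phi(x)-\int_0^\infty\!\!\int_{\R^d}g\big(|\A\cap B(z,r)|\big)\,\bar\phi(z,r)\,dz\,\mu(dr).
\end{equation}
We have $g(0)=g(1)=0$ and $g(k+1)-g(k)\geq u^2$ for $k\geq1$. Thus $g$ is non-negative and non-decreasing, and $g(k)\geq u^2(k-1)$.

Let $\ell\in(0,1]$ and tile $\R^d$ by cubes $Q$ of side $\ell$. If $z\in Q$ and $\sqrt d\,\ell\leq r\leq2\sqrt d\,\ell$, then $B(z,r)\supset Q$ and $\bar\phi(z,r)\geq c\sup_Q\phi$. The double integral in (\ref{drift}) is consequently at least
$$
c\,\ell^{-\alpha}\sum_Q\big(|\A\cap Q|-1\big)\sup_Q\phi\geq c\,\ell^{-\alpha}\big(Z-C_2\ell^{-d}\big)
$$
for some constant $C_2$.

Both $Z$ and the first term of (\ref{drift}) are bounded, and the double integral is non-negative. We may therefore take expectations, by localisation and monotone convergence. The function $m(t)=\E[Z_t]$ is absolutely continuous, and for almost every $t$,
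$$
m'(t)\leq Cm(t)-c\,\ell^{-\alpha}\big(m(t)-C_2\ell^{-d}\big)\qquad\mbox{for all }\ell\in(0,1].
$$
When $m\geq2C_2$, choose $\ell=(2C_2/m)^{1/d}$. We obtain $m'\leq-cm^{1+\alpha/d}$ whenever $m$ exceeds a suitable constant. Hence $m(t)\leq Ct^{-d/\alpha}$ for $t\leq1$, whatever the value of $m(0)$. The result follows because $\phi$ is bounded below on $B(0,3)$.
\fin

When $d\geq2$ this bound is not integrable at $t=0$. We therefore cannot control long jumps by summing over lineages, and we sum over events instead.

\pf{Theorem \ref{ancestors}}
Let $\theta=1/(2(d+\alpha))$, and for $k\geq0$ put
$$
t_k=2^{-k},\qquad\lambda_k=t_k^\theta,\qquad R_k=2+t_k^{\theta/2}.
$$
Consider a lineage that lies in $B(0,R_{k+1})$ at time $t_{k+1}$. Take the first later time at which it is affected by an event of radius at least $\lambda_k$, or leaves $B(0,R_k)$. If this time is at most $t_k$, we call the time together with the position of the lineage an \emph{escape point of order $k$}. Several lineages may share an escape point. Let $W_k$ be the sum of $(1+|y|)^\beta$ over the distinct escape points $(s,y)$ of order $k$.

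By right-continuity, each lineage lies in $B(0,R_k)$ at time $t_k$ for all large $k$. A lineage outside $B(0,R_0)=B(0,3)$ at time $1$ has therefore passed through an escape point. Assign each escape point to the lineage of smallest index that shares it, and apply the strong Markov property at the time of escape. A stable process has finite moments of order $\beta<\alpha$, so we obtain
\begin{equation}\label{split}
\E\bigg[\sum_{x\in\A_1}(1+|x|)^\beta\bigg]\leq4^\beta\,\E\,|\A_1\cap B(0,3)|+C\sum_{k\geq0}\E[W_k].
\end{equation}

An event of radius $r\geq\lambda_k$ can create an escape point only if it meets $B(0,3)$. It then creates at most one, namely its parental location, which lies in $B(0,3+2r)$. The contribution of these events to $\E[W_k]$ is at most
$$
Ct_k\int_{\lambda_k}^\infty(3+r)^d(4+2r)^\beta\,\mu(dr)\leq Ct_k\lambda_k^{-d-\alpha}=Ct_k^{1/2}.
$$

Any other escape point of order $k$ lies in $B(0,5)$. To reach it, a lineage must travel a distance $R_k-R_{k+1}=ct_k^{\theta/2}$ using only events of radius less than $\lambda_k$. A coordinate $X$ of $\xi^{(\lambda_k)}$ has symmetric jumps bounded by $2\lambda_k$, and variance $C\lambda_k^{2-\alpha}$ per unit time. Hence
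$$
\E\big[\exp(\pm X_{t_k}/\lambda_k)\big]\leq\exp\big(Ct_k\lambda_k^{-\alpha}\big)\leq C.
$$
By Doob's inequality, the probability of such a journey is at most $C\exp(-ct_k^{-\theta/2})$. Proposition~\ref{density} bounds the mean number of distinct lineages in $B(0,R_{k+1})$ at time $t_{k+1}$. Altogether,
$$
\E[W_k]\leq Ct_k^{1/2}+Ct_k^{-d/\alpha}\exp\big(-ct_k^{-\theta/2}\big).
$$
This is summable, and the theorem follows from (\ref{split}) and Proposition~\ref{density}.
\fin

\section{Proof of Theorem \ref{dimension}}\label{proof dimension}

\subsection{The upper bound}

\pf{Theorem \ref{dimension}$(a)$}
By scaling and translation, it suffices to treat the open unit ball and a time $t\geq2$. Start lineages from $n$ independent uniform points of the ball. Let $y_0$ be a point of $\A_1$ closest to the origin, so that $|y-y_0|\leq2|y|$ for all $y\in\A_1$. The Markov property at time $1$, (\ref{survival}) and Theorem~\ref{ancestors} give
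$$
\prob\big[|\A_t|\geq2\big]\leq C(t-1)^{-\gamma/\alpha}\,\E\bigg[\sum_{y\in\A_1}|y-y_0|^\gamma\bigg]\leq Ct^{-\gamma/\alpha},
$$
uniformly in $n$. If $I_t$ meets the ball, both types have positive mass in it. The sample then contains both types with conditional probability tending to one as $n\to\infty$. The stated bound follows from the sampling identity.

Consequently, the mean number of dyadic cubes of side $2^{-m}$ that meet $I_t$ within a fixed bounded set is $O(2^{m(d-\gamma)})$. By Markov's inequality and the Borel-Cantelli lemma, almost surely every bounded subset of $I_t$ has upper Minkowski dimension at most $d-\gamma$. In particular $I_t$ is Lebesgue null, which gives the rest of~$(a)$.
\fin

\subsection{A lower bound with positive probability}

Call $w\in\Xi$ \emph{balanced} if its average over $B(0,1)$ is $1/2$. Write
$$
H_t(x,y)=\prob\big[\kappa(x)\neq\kappa(y)\big],
$$
where the lineages are run for time $t$ and the types are drawn from $w$.

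\begin{lemma}\label{first moment}
There are a cube $K$ with integer vertices and a constant $c>0$ such that, for every balanced $w$ and every vector $v$ with $0<|v|\leq1/4$,
$$
\int_KH_1(x,x+v)\,dx\geq c|v|^\gamma.
$$
\end{lemma}

\pf{Lemma \ref{first moment}}
The stable transition density is positive and continuous. Hence there is $c_1>0$ such that, for $t\in[1/2,1]$ and $x\in B(0,1)$, the type $\kappa(x)$ takes each value with probability at least $c_1$. It therefore differs from any independent type with probability at least $c_1$. By Lemma~\ref{construction}$(b)$, there is $R$ such that $H_t(x,y)\geq c_1/2$ for such $t$ and $x$ whenever $|x-y|\geq R$.

By (\ref{good lower}), we can fix $a_1\in(0,1/2]$ such that $G=G(a_1,1/2)$ has probability at least $|v|^\gamma/2$ for a pair started at separation $v$. Let $n=\lceil R/a_1\rceil$. Sampling consistency implies that $H_t$ satisfies the triangle inequality. If $a_1\leq|h|\leq1$, $t\in[1/2,1]$ and $x\in B(0,1)$, then
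$$
\frac{c_1}2\leq H_t(x,x+nh)\leq\sum_{j=0}^{n-1}H_t\big(x+jh,x+(j+1)h\big).
$$
Integrating over $x\in B(0,1)$, we find
\begin{equation}\label{chain}
\int_{B(0,n)}H_t(y,y+h)\,dy\geq\frac{c_1V_1}{2n}.
\end{equation}

Take $K=[-n-1,n+1]^d$, and start $\xi^1$ and $\xi^2$ from $0$ and $v$. Translation invariance and the strong Markov property at $\sigma$ give
$$
\int_KH_1(x,x+v)\,dx\geq\E\bigg[\mathbf{1}_G\int_KH_{1-\sigma}\big(x+\xi^1_\sigma,x+\xi^2_\sigma\big)\,dx\bigg].
$$
On $G$ we have $\sigma\leq1/2$, $|\xi^1_\sigma|\leq1/2$ and $a_1\leq D_\sigma\leq1$. Thus (\ref{chain}) bounds the inner integral from below, and the lemma follows.
\fin

\begin{propn}\label{positive}
Let $\eta>0$ be such that $s=d-\gamma-3\eta>0$. There is $p>0$ such that, for every balanced $w$,
$$
\prob_w\big[\dim_H(I_1\cap K)\geq s\big]\geq p.
$$
\end{propn}

\pf{Proposition \ref{positive}}
For each $\e=2^{-m}$, $m\geq2$, and each dyadic cube $Q\subset K$ of side $\e$, choose $x_Q$ uniformly in $Q$. Put $y_Q=x_Q+\e v_Q$, where $v_Q$ is uniform on $\{1/2\leq|v|\leq1\}$. All these choices are independent. Run lineages for time $1$ from all of these countably many points, and assign types using $w$.

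Let $\rho_0\leq1/2$ be a power of two, to be fixed shortly, and suppose that $2\e\leq\rho_0$. Let $F_Q$ be the event that
\begin{itemize}
\item $\kappa(x_Q)\neq\kappa(y_Q)$, and
\item the pair issued from $x_Q$ and $y_Q$ satisfies $G(\rho^{1+\eta},\rho)$ for every power of two $\rho\in[2\e,\rho_0]$.
\end{itemize}
Define a random measure on $K$ by
$$
\nu_m(dx)=\e^{-\gamma}\sum_Q\mathbf{1}_{F_Q}\mathbf{1}_Q(x)\,dx,
$$
where the sum is over the cubes of side $\e$. Lineages of different types have not coalesced. Hence Lemma~\ref{first moment} and (\ref{bad}) give
$$
\E[\nu_m(K)]\geq c-C\sum_{j\geq0}(2^{-j}\rho_0)^{\eta b}.
$$
Fix $\rho_0$ so small that the right-hand side is a positive constant $c_2$.

Let $Q$ and $Q'$ be cubes of side $\e$ whose centres are at distance $h$. We claim that
\begin{equation}\label{second}
\prob[F_Q\cap F_{Q'}]\leq C\e^{2\gamma}(h+\e)^{-\gamma-2\eta}.
\end{equation}
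If $h<16\sqrt d\,\e$, this follows from the bound $\prob[F_Q]\leq C\e^\gamma$ given by~(\ref{survival}). Otherwise, let $\rho$ be the largest power of two not exceeding $\min(h/4,\rho_0)$. Then $\rho\geq2\e$ and $|x_Q-x_{Q'}|\geq3\rho$. Also $\rho\geq ch$, because $K$ is bounded. Lemma~\ref{two pairs} with $a=\rho^{1+\eta}$ bounds the probability by $C\e^{2\gamma}\rho^{-\gamma-2\eta\gamma}$. Since $\gamma\leq1$, this proves~(\ref{second}).

Write $\mathcal{E}(\nu)=\iint|x-y|^{-s}\nu(dx)\nu(dy)$. By~(\ref{second}),
$$
\E\big[\mathcal{E}(\nu_m)\big]\leq C\int_K\!\int_K|x-y|^{-d+\eta}\,dx\,dy\leq C.
$$
We also have $\nu_m(K)^2\leq C\mathcal{E}(\nu_m)$. The Paley-Zygmund and Markov inequalities now provide $p>0$ and $M<\infty$, independent of $m$ and $w$, such that
$$
\prob\big[\nu_m(K)\geq c_2/2,\ \mathcal{E}(\nu_m)\leq M\big]\geq p.
$$
With probability at least $p$, this event occurs for infinitely many $m$. A subsequence of the corresponding measures then converges weakly to a non-zero measure $\nu$ on $K$. By lower semicontinuity, $\mathcal{E}(\nu)\leq M$.

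Let $S$ be the intersection of the closure of the sampled points of type~0 with the closure of those of type~1. By construction $\nu$ is carried by $S\cap K$. A set that carries a non-zero measure of finite $s$-energy has Hausdorff dimension at least $s$ (M\"orters \& Peres~2010, Chapter~4). Therefore
$$
\prob\big[\dim_H(S\cap K)\geq s\big]\geq p.
$$

This statement involves only the sampled points and their types. By the sampling identity, it remains true when the types are drawn from $w_1$. In that case, almost surely, every point of type~1 lies in $\mathrm{supp}(w_1\,dx)$ and every point of type~0 lies in $\mathrm{supp}((1-w_1)\,dx)$. Hence $S\subset I_1$.
\fin

\subsection{The almost sure statements}

\pf{Theorem \ref{dimension}$(b)$}
The upper bound was obtained in the proof of~$(a)$. It remains to bound the Hausdorff dimension from below, and we may assume that $d>\gamma$.

Let $f$ be continuous with compact support, and write $\langle w,f\rangle=\int wf$. By (\ref{duality}) and Lemma~\ref{construction}$(b)$,
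\begin{align*}
\big|\E_w\langle w_h,f\rangle-\langle w,f\rangle\big|&\leq\big\|e^{h\Lg}f-f\big\|_1,\\
\mathrm{Var}_w\langle w_h,f\rangle&\leq\iint|f(x)f(y)|\min\big(1,Ch|x-y|^{-\alpha}\big)\,dx\,dy.
\end{align*}
Both bounds are uniform in $w$ and tend to zero with $h$. By the Markov property, $w_{t-h}\to w_t$ in probability. Choose deterministic times $t_n\uparrow t$, with $t_n<t$, such that $w_{t_n}\to w_t$ almost surely. In particular $w_t$ is, up to null sets, a function of $(w_{t_n})_{n\geq1}$. Put $\ell_n=(t-t_n)^{1/\alpha}$.

Fix $\eta$ and $s$ as in Proposition~\ref{positive}, and open balls $U'$ and $U$ with $\overline{U'}\subset U$. Suppose that $I_t$ meets $U'$. By~$(a)$, $U'$ contains a ball on which $w_t=0$ and a ball on which $w_t=1$. Let $\bar w_n(x)$ be the average of $w_{t_n}$ over $B(x,\ell_n)$. The averages of $\bar w_n$ over our two balls tend to $0$ and $1$. Since $\bar w_n$ is continuous, for all large $n$ there is $z_n\in U'$ with $\bar w_n(z_n)=1/2$. For large $n$ we also have $z_n+\ell_nK\subset U$.

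The function $w_{t_n}(z_n+\ell_n\,\cdot)$ is balanced. The Markov property, scaling and Proposition~\ref{positive} therefore show that, almost surely on $\{I_t\cap U'\neq\emptyset\}$, for all large $n$,
$$
\prob\big[\dim_H(I_t\cap U)\geq s\ \big|\ w_{t_1},\ldots,w_{t_n}\big]\geq p.
$$
By L\'evy's zero-one law, the left-hand side converges to the indicator function of the event in question. Hence $\dim_H(I_t\cap U)\geq s$ almost surely on $\{I_t\cap U'\neq\emptyset\}$. To conclude, let $U$ and $U'$ range over the balls with rational centres and radii, and let $\eta\to0$ along a sequence.
\fin

\pf{Theorem \ref{dimension}$(c)$}
By invariance we may take $t=1$ and $w_0(x)=\ind{e\cdot x\leq0}$. Let $n$ be a non-zero integer, and sample finitely many points from $B(ne,1)$. They all have type $w_0(ne)$ unless one of their ancestors is at distance at least $|n|$ from $ne$. Fix $\beta\in(1,\alpha)$. By Theorem~\ref{ancestors}, the exceptional event has probability at most $C|n|^{-\beta}$, whatever the sample size.

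The sampling identity and the Borel-Cantelli lemma now show that, for all but finitely many $n$, we have $w_1=w_0(ne)$ almost everywhere on $B(ne,1)$. Thus $O^0_1$ and $O^1_1$ are both non-empty. Since $\R^d$ is connected, $I_1\neq\emptyset$.

If $d=1$, the same argument shows that $I_1$ is bounded. It is closed and Lebesgue null. If moreover $u<1$, then $1-\gamma>0$, and by $(b)$ it has no isolated points.
\fin

\appendix
\section{Proofs of the technical points of Sections \ref{model} and \ref{results}}\label{appendix}

\pf{Lemma \ref{construction}}
Let $T_\delta$ be the first time at which two distinct lineages are within distance $2\delta$. Before this time, an event of radius less than $\delta$ contains at most one lineage. For $\delta'<\delta$, the $\delta'$-system and the $\delta$-system therefore have the same law up to and including $T_\delta$. This defines a process up to time $\lim_{\delta\to0}T_\delta$.

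For a pair of lineages we use a scaling argument of the kind employed by Berestycki et al.~(2013). Cut the evolution into stages. A stage that starts at distance $\ell$ ends when the pair coalesces or its distance leaves $(\ell/2,2\ell)$. By~(\ref{coal rate}), a stage has finite length and ends in coalescence with positive probability. By scaling, this probability does not depend on $\ell$. If the stage ends otherwise, the new distance is almost surely positive, because the jumps of a lineage have a density. There are thus finitely many stages, and the distance is bounded away from $0$ and $\infty$ until coalescence.

The $\delta$-systems are sampling consistent. A union bound over pairs therefore gives $\prob[T_\delta<\infty]\to0$ for any finite number of lineages. This proves~$(a)$.

For $(b)$, take $\delta=R/8$. Both the true pair and the independent pair can be coupled with two independent copies of $\xi^{(\delta)}$. The coupling holds until a lineage is affected by an event of radius at least $\delta$, or has moved by $R/4$. By (\ref{rate}) and Doob's inequality, this happens before time $t$ with probability at most
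$$
Ct\delta^{-\alpha}+Ct\delta^{2-\alpha}R^{-2}\leq CtR^{-\alpha}.
$$
This proves~$(b)$.
\fin

\pf{Proposition \ref{exponent}}
The integrand in (\ref{Psi}) is convex in $\beta$, and $\Psi$ is continuous on $[0,\alpha)$ by dominated convergence. Moreover,
$$
\Psi(0)=-J(\{0\})<0,\qquad\Psi(1)=\int\big(|y|-e\cdot y\big)\,J(dy)\geq0.
$$
Hence $\Psi$ has a unique zero $\gamma$, and $\gamma\in(0,1]$. We have $\gamma=1$ exactly when $J$ is carried by the half-line $\R_+e$. This is impossible if $d\geq2$, since $J$ has a non-zero absolutely continuous part. If $d=1$ and $e=1$, then $j_2(y)=j_3(y)>0$ for $y<0$, so it happens exactly when $u=1$.

The function $j_3$ is invariant under $y\mapsto e-y$, and its integral is $\int V_r(0,e)\mu(dr)$. It follows that $\Psi=u\Psi_1-u^2\Psi_2$, where
\begin{align*}
\Psi_1(\beta)&=2\ \mathrm{p.v.}\!\int\big(|y|^\beta-1\big)j_2(y)\,dy,\\
\Psi_2(\beta)&=\int\big(|y|^\beta+|e-y|^\beta-1\big)j_3(y)\,dy.
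\end{align*}
Neither function depends on $u$, and $\Psi_2>0$ on $[0,1]$ by subadditivity. Thus $\Psi/u$ is strictly decreasing in $u$ on $[0,1]$, and $\gamma$ is strictly increasing in $u$.

Since $j_2(y)=c|y-e|^{-d-\alpha}$, the classical formula for the fractional Laplacian of a power shows that $\Psi_1(\beta)$ is a positive multiple of
$$
-\frac{\Gamma\big(\frac{d+\beta}2\big)\,\Gamma\big(\frac{\alpha-\beta}2\big)}
{\Gamma\big(-\frac\beta2\big)\,\Gamma\big(\frac{d+\beta-\alpha}2\big)}.
$$
On $[0,1]$, this is positive exactly when $\beta>\max(\alpha-d,0)$. Now $\Psi_1(\gamma)=u\Psi_2(\gamma)$ is positive and tends to zero with $u$. The stated limit follows.
\fin

\pf{the formula in Remark \ref{explicit}}
On the line, $V_r(x_1,\ldots,x_k)=(2r-\mathrm{diam}\{x_1,\ldots,x_k\})_+$. With $c_0=2^{1+\alpha}/((1+\alpha)(2+\alpha))$, this gives
$$
j_2(y)=c_0|y-1|^{-1-\alpha},\qquad j_3(y)=c_0\big(\mathrm{diam}\{0,1,y\}\big)^{-1-\alpha}.
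$$
Integrating separately over $(-\infty,0)$, $(0,1)$ and $(1,\infty)$, we obtain
\begin{align*}
\frac{\Psi_1(\beta)}{2c_0}&=\mathrm{B}(1+\beta,\alpha-\beta)+\mathrm{B}(1+\beta,-\alpha)+\mathrm{B}(\alpha-\beta,-\alpha),\\
\frac{\Psi_2(\beta)}{2c_0}&=\mathrm{B}(1+\beta,\alpha-\beta)+\frac1{1+\beta}+\frac1{\alpha-\beta}-\frac12-\frac1\alpha.
\end{align*}
In the first line, the last two terms are the finite parts of the Beta integrals at $y=1$. Their divergent parts cancel in the principal value, and the finite part of $\int|y-1|^{-1-\alpha}dy$ is zero. The formula is the identity $u=\Psi_1(\gamma)/\Psi_2(\gamma)$.
\fin

\end{document}
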